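\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\inn}[2]{\left\langle #1\,\middle|\,#2\right\rangle}
\newcommand{\zs}{[z^{-1}]}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\centerline{\LARGE A double moment matrix and the bilinear identity}
\smallskip
\centerline{\LARGE for multi-component KP}
\bigskip
\tableofcontents
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Many partition functions and gap probabilities are determinants of moments, taken with $q$ weights in a variable $x$ and $p$ weights in a variable $y$. Standard instances are:

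\medskip
\noindent$\bullet$ \emph{Hermitian matrices and coupled pairs of matrices}, where $p=q=1$;

\smallskip
\noindent$\bullet$ \emph{Non-intersecting Brownian motions} with $q$ starting points and $p$ end points.

\medskip
\noindent Adler, van Moerbeke and Vanhaecke \cite[Theorem 5.1]{AMV} proved that every such determinant, once its weights are deformed, satisfies the bilinear identity of the $(p+q)$-component KP hierarchy \cite{UT}. We give a short proof by computing one determinant in two ways. Cutting a corner of its matrix into $p$ vertical strips gives one side of the identity, and cutting it into $q$ horizontal strips gives the other.

\bigskip
\noindent{\bf The moment determinants}: Let $\psi_1(x),\dots,\psi_q(x)$ and $\ph_1(y),\dots,\ph_p(y)$ be weights, and let $\inn{\cdot}{\cdot}$ be any bilinear pairing for which the moments $\inn{x^i\psi_\al}{y^j\ph_\be}$ exist, for instance $\inn fg=\iint f(x)g(y)\,d\mu(x,y)$. With $\xi(t,z):=\sum_{k\ge1}t_kz^k$, put
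\[
 \psi_\al^{-s}(x):=\psi_\al(x)e^{-\xi(s_\al,x)},\qquad
 \ph_\be^{t}(y):=\ph_\be(y)e^{\xi(t_\be,y)} .
\]
For $m\in\mathbb Z_{\ge0}^q$ and $n\in\mathbb Z_{\ge0}^p$, form the lists
\[
 \Psi:=\bigl(\psi_\al^{-s},\,x\psi_\al^{-s},\dots,x^{m_\al-1}\psi_\al^{-s}\bigr)_{\al=1,\dots,q},\qquad
 \Phi:=\bigl(\ph_\be^{t},\,y\ph_\be^{t},\dots,y^{n_\be-1}\ph_\be^{t}\bigr)_{\be=1,\dots,p},
\]
made of $q$ and $p$ consecutive \emph{blocks}. Let $\inn\Psi\Phi$ be the matrix of all their pairings, with $|m|=\sum m_\al$ rows and $|n|=\sum n_\be$ columns. When $|m|=|n|$, the tau function is\footnote{The empty determinant is $1$, and $\tau_{mn}:=0$ if a component of $m$ or $n$ is negative. We write $\zs=(z^{-1},z^{-2}/2,z^{-3}/3,\dots)$, denote unit vectors by $e_\al$, $e_\be$, and display only those times which are shifted.}
\[
 \tau_{mn}(s,t):=\det\inn\Psi\Phi .
\]

\bigskip
\noindent{\bf The bilinear identity}: Take a second set of data $m^*,n^*,s^*,t^*$, with lists $\Psi^*,\Phi^*$, and suppose that
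\begin{equation}\label{sizes}
 |n|=|m|+1,\qquad |m^*|=|n^*|+1 .
\end{equation}
Tau functions with starred indices are evaluated at the starred times. Write $|n|_\be:=n_1+\dots+n_\be$ and $\sigma_\be(n):=|n|_\be-|n^*|_\be$, and similarly for $m$. The identity of \cite{AMV} is\footnote{$\Res$ is the coefficient of $z^{-1}$, the formal residue $\frac1{2\pi\sqrt{-1}}\oint_\infty\cdot\,dz$ of \cite{AMV}. We compute with formal power series in the times whose coefficients are Laurent series in $z^{-1}$. The pairing and $\Res$ act coefficientwise, and $1/(z-y)$ means $\sum_{k\ge0}y^kz^{-k-1}$. For numerical times, see the remark after Theorem \ref{main}.}
\begin{multline}\label{bil}
 \sum_{\be=1}^p(-1)^{\sigma_\be(n)}\Res\ \tau_{m,n-e_\be}(t_\be-\zs)\,\tau_{m^*,n^*+e_\be}(t^*_\be+\zs)\,
   e^{\xi(t_\be-t_\be^*,z)}z^{n_\be-n_\be^*-2}\\
 =\sum_{\al=1}^q(-1)^{\sigma_\al(m)}\Res\ \tau_{m+e_\al,n}(s_\al-\zs)\,\tau_{m^*-e_\al,n^*}(s^*_\al+\zs)\,
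   e^{\xi(s_\al-s_\al^*,z)}z^{m_\al^*-m_\al-2}.
\end{multline}
We show that both sides are equal to
\begin{equation}\label{value}
 (-1)^{|n|}\det\begin{pmatrix}\inn\Psi\Phi&0\\[2pt] \inn{\Psi^*}\Phi&\inn{\Psi^*}{\Phi^*}\end{pmatrix}.
\end{equation}
The diagonal blocks of this \emph{double moment matrix} are not square, and this makes the determinant linear in its lower left corner. Each strip of that corner is the residue of a matrix of rank one. With a rank one matrix in the corner, an elementary operation splits the determinant into two tau functions.

\smallskip
The proof in \cite{AMV} rests on six preliminary propositions. They identify the shifted tau functions with the mixed multiple orthogonal polynomials of Daems and Kuijlaars \cite{DK}, of both types, with their duals, and with the Cauchy transforms of all of these. \'Alvarez-Fern\'andez, Fidalgo and Ma\~nas \cite{AFM} obtain bilinear equations from a Gauss--Borel factorization of the semi-infinite moment matrix, when it exists, and then also need tau function representations of the polynomials. A recent Pfaffian extension of this approach is \cite{M}. For related multi-matrix integrals, Harnad and Orlov \cite{HO} construct a fermionic expectation value and appeal to the general theory of such expressions. The argument below needs none of these constructions. It solves no linear system and never divides by a tau function, so degenerate moment matrices require no separate treatment.

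The closest antecedent is \cite{AMV} itself. The exchange of starred and unstarred times by a formal Cauchy formula is taken from there. The common value of the two sides found there is a pairing of two orthogonal linear forms, and (\ref{value}) is that pairing without its normalization. Determinants of double size are a familiar way to verify individual Hirota equations, in the Wronskian technique of Freeman and Nimmo \cite{FN,H}. Our elementary operation is the one that evaluates the Vandermonde determinant, and variants of it occur in \cite{AMV}. The simplification comes from applying it to the double matrix, where it produces a whole term of (\ref{bil}) at once, sign included.

\bigskip
\noindent{\bf The wave matrices}: The theorem of \cite{AMV} also has a matrix form. Let $m,n$ have positive components, with $|m|=|n|$, and set
\[
 \epsilon_{\al\be}:=(-1)^{|m|_\al+|n|_\be},\qquad
 \varepsilon_{\be'\be}(n):=\begin{cases}\phantom{-}(-1)^{|n|_{\be'}+|n|_\be}&\text{if }\be'\le\be,\\
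 -(-1)^{|n|_{\be'}+|n|_\be}&\text{if }\be'>\be.\end{cases}
\]
Define two matrices of size $p+q$, with rows numbered $\be'$, $p+\al'$ and columns numbered $\be$, $p+\al$:
{\small
\begin{align*}
 Y_{mn}&:=\frac1{\tau_{mn}}\begin{pmatrix}
 \varepsilon_{\be'\be}(n)\,\tau_{m,n+e_{\be'}-e_\be}(t_\be-\zs)\,z^{n_\be+\delta_{\be\be'}-1}&
 \epsilon_{\al\be'}\,\tau_{m+e_\al,n+e_{\be'}}(s_\al-\zs)\,z^{-m_\al-1}\\[5pt]
 \epsilon_{\al'\be}\,\tau_{m-e_{\al'},n-e_\be}(t_\be-\zs)\,z^{n_\be-1}&
 \varepsilon_{\al'\al}(m)\,\tau_{m-e_{\al'}+e_\al,n}(s_\al-\zs)\,z^{-m_\al+\delta_{\al\al'}-1}
 \end{pmatrix},\\[5pt]
 Y^*_{mn}&:=\frac1{\tau_{mn}}\begin{pmatrix}
 \varepsilon_{\be'\be}(n)\,\tau_{m,n-e_{\be'}+e_\be}(t_\be+\zs)\,z^{-n_\be+\delta_{\be\be'}-1}&
 -\epsilon_{\al\be'}\,\tau_{m-e_\al,n-e_{\be'}}(s_\al+\zs)\,z^{m_\al-1}\\[5pt]
 -\epsilon_{\al'\be}\,\tau_{m+e_{\al'},n+e_\be}(t_\be+\zs)\,z^{-n_\be-1}&
 \varepsilon_{\al'\al}(m)\,\tau_{m+e_{\al'}-e_\al,n}(s_\al+\zs)\,z^{m_\al+\delta_{\al\al'}-1}
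 \end{pmatrix}.
\end{align*}}%
With $\Delta:=\diag(e^{\xi(t_1,z)},\dots,e^{\xi(t_p,z)},e^{\xi(s_1,z)},\dots,e^{\xi(s_q,z)})$, the wave matrices are $W_{mn}:=Y_{mn}\Delta$ and $W^*_{mn}:=Y^*_{mn}\Delta^{-1}$. The matrix form is
\begin{equation}\label{wave}
 \Res\ W_{mn}(z;s,t)\,W^*_{m^*n^*}(z;s^*,t^*)^\top=0,\qquad |m|=|n|,\quad |m^*|=|n^*|,
\end{equation}
to be read with the two scalar denominators cleared if one of them vanishes.

\smallskip
The proof of (\ref{bil}) consists of Section \ref{sec:double} and the first paragraph of the proof of Theorem \ref{main}. Passing to (\ref{wave}) is a relabelling. The description of $Y_{mn}$ and $Y^*_{mn}$ by orthogonal polynomials and Cauchy transforms, which is the input in \cite{AMV}, comes out in Section \ref{sec:mops} as a special case of the identity.

\section{Tau functions and the double moment matrix}\label{sec:double}

Assume (\ref{sizes}). For any matrix $X$ of size $|m^*|\times|n|$, put
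\[
 D(X):=\det\begin{pmatrix}\inn\Psi\Phi&0\\[2pt] X&\inn{\Psi^*}{\Phi^*}\end{pmatrix}.
\]

\begin{lemma}\label{linear}
$D(X)$ is a linear form in the entries of $X$, with coefficients independent of $z$.
\end{lemma}
\begin{proof}
In a nonzero term of the determinant, the $|n^*|$ right columns take their entries from the $|n^*|+1$ lower rows. Exactly one lower row remains, and it contributes one entry of $X$.
\end{proof}

Introduce the column and the row
\[
 c_\be:=\inn{\Psi^*}{\frac{\ph_\be^{t^*}}{y-z}},\qquad r_\al:=\inn{\frac{\psi_\al^{-s}}{x-z}}{\Phi},
\]
and the following matrices of size $|m^*|\times|n|$. The \emph{vertical strip} $C_\be$ has the columns $c_\be,zc_\be,\dots,z^{n_\be-1}c_\be$ in its $\be$-th block of columns, and zeros elsewhere. The \emph{horizontal strip} $R_\al$ has the rows $r_\al,zr_\al,\dots,z^{m^*_\al-1}r_\al$ in its $\al$-th block of rows, and zeros elsewhere.

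\begin{proposition}\label{strips}
For $1\le\be\le p$ and $1\le\al\le q$,
\begin{align}
 D(C_\be)&=(-1)^{|m|+\sigma_\be(n)}\,z^{n_\be-n^*_\be-2}\,\tau_{m,n-e_\be}(t_\be-\zs)\,\tau_{m^*,n^*+e_\be}(t^*_\be+\zs),\label{DC}\\
 D(R_\al)&=(-1)^{|m|+\sigma_\al(m)}\,z^{m^*_\al-m_\al-2}\,\tau_{m+e_\al,n}(s_\al-\zs)\,\tau_{m^*-e_\al,n^*}(s^*_\al+\zs).\label{DR}
\end{align}
\end{proposition}
\begin{proof}
Since $y-z=-z\,e^{-\xi(\zs,y)}$, modifying a weight whose block has length $k$ has the following effect on a tau function:
\begin{equation}\label{shift}
 \begin{aligned}
 \ph_\be^t&\mapsto(y-z)^{\pm1}\ph_\be^t&&\text{gives}\quad(-z)^{\pm k}\,\tau(t_\be\mp\zs),\\
 \psi_\al^{-s}&\mapsto(x-z)^{\pm1}\psi_\al^{-s}&&\text{gives}\quad(-z)^{\pm k}\,\tau(s_\al\pm\zs).
 \end{aligned}
\end{equation}
To \emph{reduce} a block of columns or rows $v_0,\dots,v_k$ is to replace it by $v_0,\,v_1-zv_0,\dots,v_k-zv_{k-1}$. This preserves determinants, and it sends
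\begin{equation}\label{reduce}
 \begin{aligned}
 (c,\,zc,\dots,z^kc)&\ \mapsto\ (c,\,0,\dots,0),\\
 (w,\,yw,\dots,y^kw)&\ \mapsto\ \bigl(w,\,(y-z)w,\dots,y^{k-1}(y-z)w\bigr).
 \end{aligned}
\end{equation}

If $n_\be=0$, both sides of (\ref{DC}) vanish. Otherwise, in $D(C_\be)$, reduce the $\be$-th block of left columns, and move its first column to the head of the $\be$-th block of right columns. This column travels from position $1+|n|_{\be-1}$ to position $1+|m|+|n^*|_{\be-1}$, which produces the sign $(-1)^{|m|+\sigma_{\be-1}(n)}$. The first $|m|$ columns now vanish in the lower rows, so the determinant is the product of two minors, of sizes $|m|$ and $|m^*|$. By (\ref{reduce}):
\begin{itemize}
\item the upper minor is $\tau_{m,n-e_\be}$, with $\ph_\be^t$ replaced by $(y-z)\ph_\be^t$;
\item the lower minor is $\tau_{m^*,n^*+e_\be}$, with $\ph_\be^{t^*}$ replaced by $w=\ph_\be^{t^*}/(y-z)$, because its $\be$-th block comes from $(w,\ph_\be^{t^*},\dots,y^{n^*_\be-1}\ph_\be^{t^*})$, which is the reduction of $(w,yw,\dots,y^{n_\be^*}w)$.
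\end{itemize}
By (\ref{shift}), their product is $(-z)^{n_\be-n^*_\be-2}$ times the two tau functions in (\ref{DC}). As $\sigma_{\be-1}(n)+n_\be-n^*_\be=\sigma_\be(n)$, this proves (\ref{DC}).

For (\ref{DR}) do the same with rows, the case $m^*_\al=0$ being trivial. In $D(R_\al)$, reduce the $\al$-th block of lower rows, and move its first row from position $1+|m|+|m^*|_{\al-1}$ to position $1+|m|_{\al-1}$. The sign is $(-1)^{|m|+\sigma_{\al-1}(m)}$, and the last $|n^*|$ rows now vanish in the left columns. The upper minor is $\tau_{m+e_\al,n}$ with the weight $\psi_\al^{-s}/(x-z)$, its $\al$-th block being reduced. The lower minor is $\tau_{m^*-e_\al,n^*}$ with the weight $(x-z)\psi_\al^{-s^*}$. Now (\ref{shift}) supplies the factor $(-z)^{m^*_\al-m_\al-2}$, and (\ref{DR}) follows.
\end{proof}

\section{The bilinear identity and the wave matrices}\label{sec:bil}

\begin{theorem}\label{main}
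For all nonnegative multi-indices satisfying (\ref{sizes}), both sides of (\ref{bil}) are equal to (\ref{value}). The wave matrices satisfy (\ref{wave}). Up to sign and denominators, every entry of (\ref{wave}) is an instance of (\ref{bil}), and every instance of (\ref{bil}) with positive multi-indices is such an entry.
\end{theorem}
\begin{proof}
If $h$ contains no negative powers of $z$, then $\Res h(z)/(y-z)=-h(y)$. Hence
\begin{equation}\label{cauchy}
 \Res\ e^{\xi(t_\be-t^*_\be,z)}z^jc_\be=-\inn{\Psi^*}{y^j\ph_\be^t},\qquad
 \Res\ e^{\xi(s_\al-s^*_\al,z)}z^ir_\al=-\inn{x^i\psi_\al^{-s^*}}{\Phi}.
\end{equation}
These are the columns and the rows of one and the same matrix:
\[
 \sum_{\be=1}^p\Res\ e^{\xi(t_\be-t^*_\be,z)}\,C_\be\ =\ -\inn{\Psi^*}{\Phi}\ =\ \sum_{\al=1}^q\Res\ e^{\xi(s_\al-s^*_\al,z)}\,R_\al .
\]
Apply $(-1)^{|m|}D$. By Lemma \ref{linear} it passes through the sums, the residues and the exponentials. By Proposition \ref{strips} the outer members become the two sides of (\ref{bil}), while the middle one becomes (\ref{value}). This proves the bilinear identity.

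\smallskip
To put it in matrix form, collect its factors in vectors $u_{mn}$ (for $|n|=|m|+1$) and $u^*_{mn}$ (for $|m|=|n|+1$), with components
\begin{align*}
 u_{mn}^{\be}&:=(-1)^{|n|_\be}z^{n_\be-1}\tau_{m,n-e_\be}(t_\be-\zs),&
 u_{mn}^{p+\al}&:=-(-1)^{|m|_\al}z^{-m_\al-1}\tau_{m+e_\al,n}(s_\al-\zs),\\
 u_{mn}^{*\,\be}&:=(-1)^{|n|_\be}z^{-n_\be-1}\tau_{m,n+e_\be}(t_\be+\zs),&
 u_{mn}^{*\,p+\al}&:=(-1)^{|m|_\al}z^{m_\al-1}\tau_{m-e_\al,n}(s_\al+\zs).
\end{align*}
Then (\ref{bil}) reads
\begin{equation}\label{vector}
 \Res\ u_{mn}\,\Delta(s,t)\,\Delta(s^*,t^*)^{-1}\,(u^*_{m^*n^*})^\top=0 .
\end{equation}
The definition of $\varepsilon$ amounts to $\varepsilon_{\be'\be}(n)=-(-1)^{|n|_{\be'}}(-1)^{|n\pm e_{\be'}|_\be}$. So, for $|m|=|n|$, the rows of our two matrices are
\begin{equation}\label{rows}
 \renewcommand{\arraystretch}{1.4}
 \begin{array}{c|cc}
 &\text{row }\be'&\text{row }p+\al'\\ \hline
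 \tau_{mn}Y_{mn}&-(-1)^{|n|_{\be'}}\,u_{m,n+e_{\be'}}&\phantom{-}(-1)^{|m|_{\al'}}\,u_{m-e_{\al'},n}\\
 \tau_{mn}Y^*_{mn}&-(-1)^{|n|_{\be'}}\,u^*_{m,n-e_{\be'}}&-(-1)^{|m|_{\al'}}\,u^*_{m+e_{\al'},n}
 \end{array}
\end{equation}
Thus each entry of (\ref{wave}) is an instance of (\ref{vector}). Conversely, (\ref{vector}) is the entry $(p+1,1)$ of (\ref{wave}), taken for $W_{m+e_1,n}$ and $W^*_{m^*,n^*+e_1}$.
\end{proof}

\noindent{\bf Remark.} The same proof applies to complex values of the times. Section \ref{sec:double} involves only Laurent series in $z^{-1}$ whose coefficients are polynomials in the deformed moments. Infinite sums first occur in (\ref{cauchy}), where the Taylor series of an exponential is paired term by term, exactly as in \cite{AMV}. For a pairing given by a measure $\mu$, dominated convergence justifies this as soon as the functions
\[
 x^iy^j\,\psi_\al^{-s^*}\ph_\be^{t^*}\,e^{\sum_k|t_{\be k}-t^*_{\be k}|\,|y|^k}
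 \qquad\text{and}\qquad
 x^iy^j\,\psi_\al^{-s}\ph_\be^{t}\,e^{\sum_k|s_{\al k}-s^*_{\al k}|\,|x|^k}
\]
are all $\mu$-integrable.

\section{Consequences for mixed multiple orthogonal polynomials}\label{sec:mops}

The proof of the theorem is complete. We now specialize it to recover the formulas of \cite[Sections 2--4]{AMV}, which identify $Y_{mn}$ with the Riemann--Hilbert matrix of \cite{DK}, expanded at infinity.

\begin{proposition}\label{mops}
Let $(A_1,\dots,A_p,B_1,\dots,B_q)$ be a row of $Y_{mn}$, and let $(B^*_1,\dots,B^*_p,A^*_1,\dots,A^*_q)$ be a row of $Y^*_{mn}$. Then the $A_\be$ and $A^*_\al$ are polynomials in $z$. With $Q:=\sum_\be A_\be(y)\ph_\be^t(y)$ and $Q^*:=\sum_\al A^*_\al(x)\psi_\al^{-s}(x)$, the remaining entries are
\[
 B_\al(z)=\inn{\frac{\psi_\al^{-s}}{z-x}}{Q},\qquad B^*_\be(z)=-\inn{Q^*}{\frac{\ph_\be^t}{z-y}} .
\]
\end{proposition}
\begin{proof}
By (\ref{rows}) we may replace the two rows by vectors $u$ and $u^*$. Their components $A_\be,A^*_\al$ are polynomials by (\ref{shift}), and $B_\al,B^*_\be$ contain only negative powers of $z$.

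In (\ref{vector}) take $(m^*,n^*)=(e_\al,0)$ and $t^*=t$. The starred vector then has components $\inn{\psi_\al^{-s^*}}{\ph_\be^t/(z-y)}$ in position $\be$ and $-\delta_{\al\al'}$ in position $p+\al'$, so the identity says
\[
 \Res\ B_\al(z)\,e^{\xi(s_\al-s^*_\al,z)}=\inn{\psi_\al^{-s^*}}{Q}.
\]
Applying $(-\partial/\partial s^*_{\al1})^i$ at $s^*=s$ gives $\Res z^iB_\al=\inn{x^i\psi_\al^{-s}}{Q}$ for all $i\ge0$, which is the first formula.

Next take $(m,n)=(0,e_\be)$ and $s=s^*$. The unstarred vector has components $-\delta_{\be\be'}$ in position $\be'$ and $-\inn{\psi_\al^{-s^*}/(z-x)}{\ph_\be^t}$ in position $p+\al$. With $B_\be^*$ and $Q^*$ evaluated at the starred times, we get
\[
 \Res\ B^*_\be(z)\,e^{\xi(t_\be-t^*_\be,z)}=-\inn{Q^*}{\ph_\be^t}.
\]
Applying $(\partial/\partial t_{\be1})^j$ at $t=t^*$ gives the second formula.
\end{proof}

Orthogonality can now be read off from the powers of $z$. By definition,
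\begin{equation}\label{asym}
 Y_{mn}=\bigl(I+O(z^{-1})\bigr)\Lambda,\qquad Y^*_{mn}=\bigl(I+O(z^{-1})\bigr)\Lambda^{-1},
\end{equation}
where $\Lambda:=\diag(z^{n_1},\dots,z^{n_p},z^{-m_1},\dots,z^{-m_q})$. In row $\be'$ of $Y_{mn}$, therefore, $A_{\be'}$ is monic of degree $n_{\be'}$, every other $A_\be$ has degree less than $n_\be$, and $\inn{x^i\psi_\al^{-s}}{Q}=0$ for $i<m_\al$. These are the conditions for mixed multiple orthogonal polynomials of Type~II. In row $p+\al'$, every $A_\be$ has degree less than $n_\be$, and $\inn{x^i\psi_\al^{-s}}{Q}=\delta_{\al\al'}\delta_{i,m_\al-1}$ for $i<m_\al$. These are the conditions of Type~I. In the same way, $-Q^*$ is the dual form of Type~I in the first $p$ rows of $Y^*_{mn}$, and $Q^*$ is the dual form of Type~II in the last $q$ rows.

\section{Examples}

\subsection{One weight on each side ($p=q=1$)}
Write $\tau_k:=\tau_{kk}$. For $(m,n,m^*,n^*)=(k-1,k,l+1,l)$, identity (\ref{bil}) is the bilinear identity for coupled random matrices (see \cite{AM}):
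\[
 \Res\ \tau_{k-1}(t-\zs)\,\tau_{l+1}(t^*+\zs)\,e^{\xi(t-t^*,z)}z^{k-l-2}
 =\Res\ \tau_k(s-\zs)\,\tau_l(s^*+\zs)\,e^{\xi(s-s^*,z)}z^{l-k}.
\]
The case $k=2$, $l=1$ shows the mechanism of Proposition \ref{strips}. Put $f=\psi^{-s}$, $f^*=\psi^{-s^*}$, $g=\ph^t$ and $w=\ph^{t^*}/(y-z)$. Then
\[
 D(C_1)=\begin{vmatrix}
 \inn fg&\inn f{yg}&0\\
 \inn{f^*}w&z\inn{f^*}w&\inn{f^*}{(y-z)w}\\
 \inn{xf^*}w&z\inn{xf^*}w&\inn{xf^*}{(y-z)w}
 \end{vmatrix}
 =-\inn f{(y-z)g}\begin{vmatrix}\inn{f^*}w&\inn{f^*}{yw}\\ \inn{xf^*}w&\inn{xf^*}{yw}\end{vmatrix},
\]
which is $z^{-1}\tau_1(t-\zs)\,\tau_2(t^*+\zs)$.

\subsection{Pairings on the line and Brownian motions}
Let $\inn fg=\int f(y)g(y)\,d\mu(y)$. Non-intersecting Brownian motions lead to this case, with exponential weights and a Gaussian measure restricted to a subset of $\mathbb R$ \cite{DK,AMV}. Adding one parameter $a$ to all the times $s_{\al1}$ and $t_{\be1}$ leaves the moments unchanged. So (\ref{wave}) gives $\Res e^{az}\,Y_{mn}(Y^*_{mn})^\top=0$, identically in $a$, with both matrices at the same times. The product $Y_{mn}(Y^*_{mn})^\top$ thus has no negative powers of $z$, and by (\ref{asym}) it equals $I$. This recovers the fact that, for these pairings, $Y^*_{mn}$ is the inverse transpose of $Y_{mn}$ \cite{DK}.

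\end{document}
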